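\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ex}{\mathrm{ex}_{<}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bT}{\mathbf{T}}

\title{On the Maximum Density of Edge-Labelled \\ Graphs with One Forbidden Bad Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
A \emph{bad cycle} in an edge-labelled graph consists of two increasing paths with the same first vertex and the same last vertex.
Mehrabian, Mitsche and Pra\l{}at proved that an $n$-vertex graph with no bad cycle has at most $n\log_2(n)/2$ edges.
We prove that forbidding a \emph{single} bad cycle, with a prescribed order on its edges, can be almost as restrictive.
If the two paths advance in $k$ rounds, in each round one after the other and by the same even number of edges, then for large $k$ the maximum number of edges is $\Omega(n^{1+1/(2k^2+k)})$ and $O(n^{1+k^{-1/7}})$, however long the cycle is.
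In particular, for every $\varepsilon>0$ some edge-ordered cycle has Tur\'an number $O(n^{1+\varepsilon})$.
To our knowledge, the best previous bound for any edge-ordered cycle was $O(n^{3/2})$.
The upper bound extends to subdivisions of arbitrary graphs, and its main tool is an entropy estimate for a random increasing path.
We also show that the girth needed to guarantee a good edge-labelling in graphs of maximum degree $\Delta$ is $\Theta(\Delta/\log\Delta)$.
\end{abstract}

\section{Introduction}

An \emph{edge-ordered graph} is a finite simple graph whose edges carry distinct real labels, of which only the order matters.
A \emph{bad cycle} is an edge-ordered cycle that is the union of two increasing paths with a common first vertex and a common last vertex.
A labelling has no bad cycle exactly when every ordered pair of vertices is joined by at most one increasing path.
Such labellings are called \emph{good}, as are the graphs that admit one.
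They were introduced in~\cite{origin} in connection with wavelength assignment.

Ara\'ujo, Cohen, Giroire and Havet~\cite{gn} observed that hypercubes are good and that good graphs have $O(n^{3/2})$ edges.
After work of Mehrabian~\cite{abbas} on nearly regular graphs, Mehrabian, Mitsche and Pra\l{}at~\cite{mmp} proved that a good graph on $n$ vertices has at most $n\log_2(n)/2$ edges.
Their counting argument finds a bad cycle in every denser graph, but gives no control over how its two paths are interleaved.
This raises the question of \emph{which} bad cycles must appear.

The question belongs to the Tur\'an theory of edge-ordered graphs, developed by Gerbner, Methuku, Nagy, P\'alv\"olgyi, Tardos and Vizer~\cite{gmnptv}.
Let $\ex(n,F)$ be the maximum number of edges of an $n$-vertex edge-ordered graph with no order-preserving copy of $F$.
For a forest this is either quadratic or at most $n2^{O(\sqrt{\log n})}$, by a theorem of Kucheriya and Tardos~\cite{kt}, and Janzer, Janzer, Methuku and Tardos~\cite{jjmt} showed that the latter bound is best possible.
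Much less is known about cycles.
The bad $4$-cycle $C_4^{1243}$, whose paths are labelled $1,2$ and $3,4$, has Tur\'an number $O(n^{3/2}\log n)$ by~\cite{gmnptv}, and in fact $\Theta(n^{3/2})$ by~\cite{jjmt}.
We are not aware of any earlier edge-ordered cycle known to have Tur\'an number $o(n^{3/2})$.
By contrast, the theorem of Bondy and Simonovits~\cite{bs} gives the bound $O(n^{1+1/k})$ for the unordered cycle $C_{2k}$.

Our result concerns the following graphs.
Take positive integers $\ell_1,\dots,\ell_k$ and a bipartite multigraph with classes $X$ and $Y$ and no isolated vertices.
Replace every edge by a path from $X$ to $Y$ made of $k$ consecutive \emph{segments}, the $i$th of which has $2\ell_i$ edges.
Order the edges so that every path is increasing, every segment is an interval of the order, and all the $i$th segments precede all the $(i+1)$st segments.
The order of the $i$th segments among themselves is arbitrary and may depend on $i$.
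We call the result a \emph{bundle with $k$ rounds}.
If the multigraph consists of two parallel edges, the bundle is a bad cycle, which we call \emph{balanced}.
For example, $C_4^{1243}$ is balanced with one round, and the paths labelled $1,2,5,6,9,10$ and $3,4,7,8,11,12$ form a balanced bad cycle with three rounds.

\begin{theorem}\label{thm:main}
For all sufficiently large $k$, every balanced bad cycle $C$ with $k$ rounds satisfies
$$
\Omega\left(n^{1+1/(2k^2+k)}\right) \leq \ex(n,C) \leq O\left(n^{1+k^{-1/7}}\right) .
$$
The lower bound holds for all $k\geq1$, and the upper bound holds for every bundle with $k$ rounds and at most $k$ paths.
\end{theorem}

Thus the Tur\'an exponents of a sequence of balanced bad cycles tend to $1$ if and only if their numbers of rounds tend to infinity.
This gives a qualitative edge-ordered version of the Bondy--Simonovits theorem, in which the number of rounds takes the place of the length.
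It also follows that for every $\varepsilon>0$, every graph has an edge-ordered subdivision with Tur\'an number $O(n^{1+\varepsilon})$, in the spirit of the theorem of Kostochka and Pyber~\cite{kp}.

The corresponding statement for zero-one matrices is false.
Two staircases running side by side form a \emph{positive} cycle in the sense of Pach and Tardos~\cite{pt}, so they have extremal number $\Omega(n^{4/3})$ however many steps they have (see also~\cite{mt}).
Read row by row, the same staircases form a balanced bad cycle with one round per step.

Our second result concerns girth.
Mehrabian~\cite{abbas} showed that girth linear in the maximum degree makes a graph good, and the problem of improving this dependence was raised in~\cite{mmp}.
A short argument gives the correct order.

\begin{theorem}\label{thm:girth}
Let $\Delta$ be sufficiently large.
Every graph with maximum degree $\Delta$ and girth at least $9\Delta/\ln\Delta$ is good, and some $\Delta$-regular graph with girth at least $\Delta/\log_2\Delta-1$ is not good.
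\end{theorem}

\section{The Proofs}

We prove the two bounds of Theorem~\ref{thm:main} and then Theorem~\ref{thm:girth}.
All logarithms written $\log$ are binary.

\subsection{The upper bound}

We will cut the edge order into many \emph{windows} and construct a random increasing path, each of whose segments stays inside one window.
The main point is that the windows of different segments are nearly independent, even given both ends of the path.
So many pairs of vertices are joined by paths with a rich supply of window sequences, and from these we can select paths that interleave as required.

Fix a bundle $F$ with $k$ rounds, $t\leq k$ paths and segment lengths $2\ell_1,\dots,2\ell_k$, and let $\ell=\sum_i\ell_i$. Put
\begin{gather*}
\gamma=k^{-1/7}/10,\qquad \alpha=\gamma/4,\qquad \eta=\gamma^2/1000,\qquad K=k^3,\\
h=\lceil\gamma^{-1}\log^2k\rceil,\qquad J=\lceil\gamma^{-4}\log^3k\rceil,\qquad L=hJ .
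\end{gather*}
Since $k$ is large,
\begin{equation}\label{eq:par}
(1-\gamma/2)^h\leq k^{-100},\qquad (h+3)L\leq k,\qquad \frac{3h}{\alpha J}\leq\frac{\eta}{2}.
\end{equation}
Let $G$ be an edge-ordered graph with $n$ vertices and at least $n^{1+10\gamma}$ edges.
We show that $G$ contains $F$ if $n$ is large.
Implicit constants depend only on $F$.
The number of windows will be $m=\lfloor n^{K^{-J-1}}\rfloor$, and we write $s=\log m$.
Then $s\to\infty$ as $n\to\infty$, and
\begin{equation}\label{eq:par2}
K^Js\leq k^{-3}\log n,\qquad 2(1-\gamma)^L\log n\leq s,\qquad m^{2k^4}\leq n^{\gamma/10}.
\end{equation}

We write $H$, $I$ and $\KL$ for entropy, mutual information and relative entropy, always of finitely supported variables.
Besides the chain rule and data processing, we use two standard facts.
First, if $X_1,\dots,X_N$ are independent given $Z$, then for every $U$,
\begin{equation}\label{eq:indep}
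\begin{aligned}
I(X_1,\dots,X_N;Z)&\leq\textstyle\sum_jI(X_j;Z),\\
I(U;X_1,\dots,X_N\mid Z)&\geq\textstyle\sum_jI(U;X_j\mid Z).
\end{aligned}
\end{equation}
Second, for distributions $P,Q$ and an event $A$,
\begin{equation}\label{eq:fano}
P(A)\log\frac{1}{Q(A)}\leq\KL(P\|Q)+1 .
\end{equation}
Note also that if a distribution on a linearly ordered set has all atoms at most $\theta$, then the set can be cut into $p$ intervals, possibly empty, each of probability at most $1/p+\theta$.

We first extract from $G$ a bipartite graph in which the order is essentially an order on one vertex class.
Let $D=\lceil n^{4\gamma}\rceil$ and $M=\lceil n^{8\gamma}\rceil$.

\begin{lemma}\label{lem:stars}
There are a bipartite graph with edge set $\cE\neq\emptyset$, whose two kinds of vertices we call \emph{columns} and \emph{rows}, a map $v$ from its vertices to $V(G)$, and an integer \emph{time} $\tau(r)$ for each row $r$, with the following properties.
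\begin{enumerate}
\item[(a)] The map $(c,r)\mapsto v(c)v(r)$ is an injection from $\cE$ to $E(G)$. We order $\cE$ accordingly.
\item[(b)] If $\tau(r)<\tau(r')$, then all edges at $r$ precede all edges at $r'$.
\item[(c)] Every row has degree $D$. Every column has degree at most $M$ and is adjacent to fewer than $2D$ rows of any one time. There are at most $2|\cE|/M$ columns.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the edges of $G$ in increasing order.
For $j=0,1,\dots,\lceil2\log n\rceil$ in turn, process all dyadic intervals of length $2^j$ as follows.
While some vertex has $D$ unused edges in the interval, form a star from $D$ of them and declare these used.
When we begin an interval, every vertex has fewer than $2D$ unused edges in it, because its two halves (if $j>0$) have been processed.
At the end fewer than $nD$ edges are unused.
So for some $j$ the stars of level $j$ cover at least $nM$ edges.

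These stars are the rows. The image of a row is its centre, and its time is the index of its interval.
Split every vertex that occurs as a leaf of these stars into as few columns of degree at most $M$ as possible.
This gives at most $n+|\cE|/M\leq2|\cE|/M$ columns.
\end{proof}

By (a), distinct neighbours of a row or of a column have distinct images under $v$.
For a distribution $\nu$ on $\cE$, let $(c,r)$ denote a random edge with law $\nu$, and put
$$
B(\nu)=H(c\mid r)+H(r\mid c)-\gamma H(c),\qquad B^*=\max_\nu B(\nu).
$$
The uniform distribution shows that $B^*\geq\log D+\log M-2\gamma\log n-1$.
We always have $H(c\mid r)\leq\log D$, $H(r\mid c)\leq\log M$ and $H(r\mid c,\tau)\leq\log(2D)$.
Hence
\begin{equation}\label{eq:large}
H(c\mid r),\ H(\tau\mid c)\ \geq\ \gamma\log n-O(1)
\quad\text{whenever } B(\nu)\geq B^*-\gamma\log n .
\end{equation}

Let $\Phi$ be a linear combination of $O(1)$ entropies of functions of $(c,r)$, with coefficients $O(1)$.
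Call $\nu$ \emph{extremal for $\Phi$} if $\Phi(\nu)\geq\max\Phi-O(1)$.
If $\nu$ is extremal and $\nu'=O(\nu)$ pointwise, then $\nu'$ is extremal too.
Indeed, write $\nu=p\nu'+(1-p)\nu''$ with a constant $p>0$.
Each entropy of the mixture is within $1$ of the corresponding average, so $\Phi(\nu)\leq p\Phi(\nu')+(1-p)\max\Phi+O(1)$.
In particular, extremality survives conditioning on an event whose probability is bounded away from $0$.

The next lemma chooses the windows and the functional to be maximized.
Maximizing a functional of this kind is an entropy version of passing to a densest subgraph, as in~\cite{es}.
Part (b) is a hypercontractive inequality in information-theoretic form (compare~\cite{ag,nair}), and the choice of $\Lambda$ follows the idea of the strong regularity lemma~\cite{afks}.

\begin{lemma}\label{lem:potential}
There are a nondecreasing function $T\in\{1,\dots,m\}$ of the time, called the \emph{window}, and a number $\Lambda\in\{K,K^2,\dots,K^J\}$, such that every distribution that is extremal for
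$$
\Phi=B+\Lambda\big(H(T\mid c)-\alpha H(T)\big)
$$
has the following properties. Here $U$ is any random variable jointly distributed with $(c,r)$, and the error terms do not depend on $U$.
\begin{enumerate}
\item[(a)] $H(c\mid r),\,H(r\mid c)\geq\gamma\log n-O(1)$ and $H(T\mid c)\geq\alpha s-O(1)$.
\item[(b)] $I(U;r)+\alpha\Lambda\, I(U;T)\leq(1-\gamma)I(U;c)+2\Lambda\, I(U;r\mid c)+O(1)$.
\item[(c)] If $I(U;r\mid c)=0$ and $I(U;c)\leq k^2\Lambda s$, then $I(U;T)\leq 3s/(\alpha J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximizer of $B$.
The times of probability more than $1/m$ have total probability less than $1/2$, since otherwise conditioning on them would give a distribution extremal for $B$ with $H(\tau)\leq s$, contrary to~\eqref{eq:large}.
Conditioning on the other times gives a distribution $\nu_0$ that is extremal for $B$ and gives each time probability at most $2/m$.
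Cut the times into $m$ intervals of $\nu_0$-probability at most $3/m$, and let $T$ be the index of the interval.
Under $\nu_0$ we have $H(T)\geq s-2$.

Put $S=H(T\mid c)-\alpha H(T)$ and $\Phi_\lambda=B+\lambda S$.
For any $\nu$ and $U$, the average of $\Phi_\lambda$ over the conditional laws of $(c,r)$ given $U$ is at most $\max\Phi_\lambda$. That is,
\begin{multline}\label{eq:average}
\Phi_\lambda(\nu)-I(U;c\mid r)-I(U;r\mid c)+\gamma I(U;c)\\
-\lambda I(U;T\mid c)+\alpha\lambda I(U;T)\ \leq\ \max\Phi_\lambda .
\end{multline}
Taking $\nu=\nu_0$, $\lambda=0$ and $U=T$ gives $(1+\gamma)H(T\mid c)\geq\gamma H(T)-O(1)$.
Therefore $S(\nu_0)\geq\alpha s-O(1)$.
For $\lambda\geq1$ define
$$
f(\lambda)=\frac{\max\Phi_\lambda-B^*}{\lambda}=\max_\nu\left(S(\nu)-\frac{B^*-B(\nu)}{\lambda}\right).
$$
This function is nondecreasing and lies between $\alpha s-O(1)\geq0$ and $s$.
So we can choose $\Lambda\in\{K,\dots,K^J\}$ with $f(K\Lambda)\leq f(\Lambda)+s/J$.

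Let $\nu$ be extremal for $\Phi=\Phi_\Lambda$.
Then $S(\nu)\geq f(\Lambda)-O(1)$ and $B(\nu)\geq B^*-\Lambda s-O(1)$, so (a) follows from~\eqref{eq:par2} and~\eqref{eq:large}.
For (b), use~\eqref{eq:average} with $\lambda=\Lambda$, together with $I(U;T\mid c)\leq I(U;r\mid c)$ and
$$
I(U;c\mid r)=I(U;c)+I(U;r\mid c)-I(U;r).
$$
For (c), note that $B(\nu)\leq B^*$ implies
$$
\frac{\Phi_{K\Lambda}(\nu)-B^*}{K\Lambda}\geq\frac{\Phi_{\Lambda}(\nu)-B^*}{\Lambda}\geq f(\Lambda)-O(1).
$$
Under the hypotheses of (c) we have $I(U;c\mid r)\leq I(U;c)\leq k^2\Lambda s$.
So~\eqref{eq:average} with $\lambda=K\Lambda$ gives
$$
\alpha I(U;T)\leq f(K\Lambda)-f(\Lambda)+k^2s/K+O(1)\leq 3s/J. \qedhere
$$
\end{proof}

From now on, \emph{extremal} means extremal for this $\Phi$.

\begin{lemma}\label{lem:zones}
There are extremal distributions $\nu_1,\dots,\nu_k$, under all of which the column has the same law $\pi$, such that
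\begin{enumerate}
\item[(a)] every window that occurs under $\nu_i$ is smaller than every window that occurs under $\nu_{i+1}$;
\item[(b)] under $\nu_i$, given any column, every window has probability $O(m^{-\alpha/2})$;
\item[(c)] $\sum_r\max_c\nu_i(c,r)$ and $\sum_c\max_r\nu_i(c,r)$ are $O(n^{-\gamma/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ maximize $\Phi$. Call an edge $(c,r)$ \emph{heavy} if
$$
\nu(c\mid r)>n^{-\gamma/2},\quad\text{or}\quad \nu(r\mid c)>n^{-\gamma/2},\quad\text{or}\quad \nu(T(r)\mid c)>m^{-\alpha/2}.
$$
Each of these events has probability less than $1/20$, since otherwise conditioning on it would contradict Lemma~\ref{lem:potential}(a).
Delete the heavy edges, and all columns at which they carry more than half of the conditional probability.
More than half of the mass remains.
The resulting conditional distribution $\nu'$ is extremal, and given any column each window has probability at most $2m^{-\alpha/2}$.

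For a constant $b$, cut the windows into $b$ intervals, called \emph{zones}, of $\nu'$-probability at most $2/b$.
Let $Z$ be the zone of $r$.
Lemma~\ref{lem:potential}(b) with $U=Z$ gives
$$
2\Lambda H(Z\mid c)\geq\gamma H(Z)-O(1)\geq\gamma\log b-O(1),
$$
where the error does not depend on $b$.
Fix $b$ so large that $H(Z\mid c)\geq\log k+3$.
Call a column \emph{rich} if at least $k$ zones have conditional probability at least $b^{-2}$ there.
Given a column that is not rich, $Z$ has entropy at most $1+\log k+(\log b)/b\leq\log k+2$.
So the rich columns have probability at least $1/\log b$.
Hence there are zones $z_1<\dots<z_k$ and a set of columns of probability at least $b^{-k}/\log b$, at each of which every $z_i$ has conditional probability at least $b^{-2}$.

Let $\pi$ be the law of the column conditioned on this set, and put $\nu_i(c,r)=\pi(c)\,\nu'(r\mid c,Z=z_i)$.
Then (a) and (b) hold.
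Since $\nu_i=O(\nu)$ and $\nu_i$ vanishes on heavy edges, $\nu_i$ is extremal and satisfies (c).
\end{proof}

We now define a random walk on the rows and columns.
It starts at a column $x_0$ with law $\pi$ and has $k$ rounds.
Round $i$ uses $2\ell_i$ edges, all in one window $T_i$, and ends at a column $x_i$.
The rounds are grouped into \emph{phases}: the first $L$ rounds form one phase, the last $L$ rounds form another, and each remaining round is a phase by itself.

When a phase begins at a column $x$, choose the windows of all its rounds independently, $T_i$ with law $\nu_i(T\mid c=x)$.
Let $\bT$ be the vector of these windows.
For a round $i$ of the phase, let $\mu_i$ be the following law of a triple $(c,r,\bT)$: the pair $(c,r)$ has law $\nu_i$, the window $T_i$ is $T(r)$, and the other windows $T_j$ of the phase are drawn independently from $\nu_j(T\mid c)$.

In round $i$ we choose the first row according to $\mu_i(r\mid c=x_{i-1},\bT)$.
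We then make $2\ell_i-1$ \emph{moves}, alternately replacing the column and the row of the current edge $(c,r)$, beginning and ending with the column.
To replace the column, list the columns adjacent to $r$ in the order of their edges to $r$, and represent them by consecutive subintervals of $[0,1)$ of lengths $\mu_i(\cdot\mid r,\bT)$.
Take a uniform point of the interval of $c$ and add to it, modulo $1$, a uniform number from $[0,\delta]$, where $\delta=1/(100\ell)$.
The resulting point specifies the new column.
A row is replaced in the same way, using $\mu_i(\cdot\mid c,\bT)$.

Every move preserves $\mu_i$, and gives each outcome at most $1/\delta$ times its conditional probability under $\mu_i$.
Read backwards, the walk is generated by the same procedure, with the rounds in reverse order and the shifts subtracted.
Let $r_i$ and $r_i'$ be the first and last rows of round $i$, and let $\bT$ refer to the phase of this round.
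The walk and its reverse have the following properties.
\begin{enumerate}
\item[(P1)] The triples $(x_{i-1},r_i,\bT)$ and $(x_i,r_i',\bT)$ have law $\mu_i$.
\item[(P2)] The parts of the walk before and after $x_{i-1}$ are independent given $(x_{i-1},\bT)$. For $L\leq j\leq k-L$, the parts before and after $x_j$ are independent given $x_j$ alone.
\item[(P3)] Given $(r_i,\bT)$, the parts before and after $r_i$ have mutual information at most $\log(1/\delta)=O(1)$. The same holds for $r_i'$. If $L<i\leq k-L$, then either of these rows determines $\bT$.
\item[(P4)] Fix a position of the walk other than the first. Suppose that a list of at most $q$ vertices of $G$ is determined by the earlier part of the walk and independent randomness. Then the image of the vertex in this position belongs to the list with probability $O(qm^kn^{-\gamma/2})$.
\end{enumerate}
The first three are immediate from the construction.
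For (P4), if the position holds a column, the probability is at most
$$
\frac q\delta\sum_{r,\bT}\max_c\mu_i(c,r,\bT)\leq\frac{qm^k}{\delta}\sum_r\max_c\nu_i(c,r),
$$
and Lemma~\ref{lem:zones}(c) applies. Rows are treated in the same way.

Let $P$ be the law of $(x_0,T_1,\dots,T_k,x_k)$.
We compare it with the following law $Q$.
Under $Q$, the columns $x_0$ and $x_k$ are independent with law $\pi$.
Given them, the windows are independent, and $T_i$ has law $\nu_i(T\mid c=x_0)$ if $i\leq L$, law $\nu_i(T)$ if $L<i\leq k-L$, and law $\nu_i(T\mid c=x_k)$ if $i>k-L$.

\begin{theorem}\label{thm:entropy}
We have $\KL(P\|Q)\leq\alpha s/10$. Moreover, $I(x_0;x_L)$ and $I(x_{k-L};x_k)$ are at most $(\log n)/k$.
\end{theorem}

We first deduce the upper bound from Theorem~\ref{thm:entropy}.
We use the theorem of Klazar and Marcus~\cite{km} on multidimensional permutation matrices, in the following form.
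\emph{For all $k$ and $t$ there is a constant $A$ such that, for any $k$ linear orders on $\{1,\dots,t\}$, every subset of $\{1,\dots,p\}^k$ with more than $Ap^{k-1}$ elements contains $t$ points whose $i$th coordinates are distinct and arranged in the $i$th order, for every $i$.}
(For cycles we only need $t=2$, where this follows by covering the grid with parallel diagonals.)

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
Let $z=(x,j_1,\dots,j_k,y)$, where $x,y$ are columns and the $j_i$ are windows.
A \emph{$z$-path} is an increasing path in $G$ from $v(x)$ to $v(y)$, made of $k$ segments, whose $i$th segment consists of $2\ell_i$ edges from window $j_i$.
Call $z$ \emph{thick} if no set of at most $|V(F)|$ vertices meets the interior of every $z$-path.
We claim that
\begin{equation}\label{eq:thick}
P(z\text{ is thick})\geq 0.9 .
\end{equation}

The probability that some shift wraps around modulo $1$ is at most $2\ell\delta=1/50$.
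By (P4), all vertices of the walk have distinct images with probability $1-o(1)$.
If there is no wrap-around and the images are distinct, then every move goes to a later edge.
Since $T_1<\dots<T_k$, the image of the walk is then a $z$-path for $z=(x_0,T_1,\dots,T_k,x_k)$.

For each $z$ that is not thick, fix a set of vertices witnessing this.
Let $R(x,y)$ be the union of these sets over all $z$ with ends $x$ and $y$, so that $|R(x,y)|=O(m^k)$.
Consider the event that some vertex of the walk after $x_0$, up to and including $x_{k-L}$, has its image in $R(x_0,x_k)$.
If $x_k$ is replaced by an independent copy, then by (P4) and~\eqref{eq:par2} this event has probability at most $n^{-\gamma/3}$.
By (P2) and Theorem~\ref{thm:entropy}, the mutual information between $x_k$ and the walk up to $x_{k-L}$ is at most $(\log n)/k$.
So by~\eqref{eq:fano} the true probability is at most
$$
\frac{(\log n)/k+1}{(\gamma/3)\log n}\leq\frac1{100}.
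$$
Applying this to the reversed walk as well, we see that with probability at least $0.98$ no interior vertex has its image in $R(x_0,x_k)$.
This proves~\eqref{eq:thick}.

By~\eqref{eq:fano}, \eqref{eq:thick} and Theorem~\ref{thm:entropy}, we have $Q(z\text{ is thick})\geq m^{-\alpha/8}$.
Put $\rho=m^{-\alpha/8}/2$.
For a set of pairs $(x,y)$ of $(\pi\times\pi)$-measure at least $\rho$, the conditional $Q$-probability that $z$ is thick is at least $\rho$.
Fix such a pair, and consider only window sequences of positive conditional probability.
The windows are independent, with atoms at most $\theta=O(m^{-\alpha/2})$ by Lemma~\ref{lem:zones}(b).
Cut each coordinate into $p=\lceil1/\theta\rceil$ intervals of probability at most $2\theta$.
Since $Ap^{k-1}(2\theta)^k=O(\theta)<\rho$, the thick sequences meet more than $Ap^{k-1}$ of the resulting boxes.
By the Klazar--Marcus theorem there are $t$ thick sequences, one for each path of $F$, whose $i$th windows are distinct and ordered like the $i$th segments of $F$, for every $i$.

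There are at most $m^{kt}$ choices for these $t$ sequences.
So one choice works for a set $\Gamma$ of pairs of measure at least $m^{-kt-1}$.
Choose columns $x^1,\dots,x^t,y^1,\dots,y^t$ independently from $\pi$.
By Jensen's inequality, applied twice, all pairs $(x^a,y^b)$ lie in $\Gamma$ with probability at least $m^{-(kt+1)t^2}\geq n^{-\gamma/10}$.
For any vertex $w$ of $G$ we have $\pi(v(c)=w)\leq\sum_r\max_c\nu_1(c,r)$, so two of the chosen columns have the same image with probability $O(n^{-\gamma/2})$.
Hence we can make the choice with all these pairs in $\Gamma$ and all images distinct.

Map the classes $X$ and $Y$ of $F$ injectively to the vertices $v(x^a)$ and $v(y^b)$ respectively.
By thickness, we can choose the $t$ paths one at a time, each with its own window sequence and with interior disjoint from all vertices used so far.
The paths are increasing, the segments within each round are ordered correctly by their windows, and different rounds are ordered correctly by Lemma~\ref{lem:zones}(a).
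This is a copy of $F$.
\end{proof}

It remains to prove Theorem~\ref{thm:entropy}.
We need three lemmas.
The first shows that the first phase forgets most of the starting point.

\begin{lemma}\label{lem:first}
We have $I(x_0,T_1,\dots,T_L;x_L)\leq k^2\Lambda s$.
\end{lemma}

\begin{proof}
Let $\bT=(T_1,\dots,T_L)$ and $U=(x_0,\bT)$, and let $i\leq L$.
Since $H(\bT)\leq Ls$, (P2) and (P3) give $I(U;r_i\mid x_{i-1})\leq Ls$ and $I(U;x_i\mid r_i)\leq Ls+O(1)$.
By Lemma~\ref{lem:potential}(b), applied to $(x_{i-1},r_i)$,
$$
I(U;x_i)\leq I(U;r_i)+Ls+O(1)\leq(1-\gamma)I(U;x_{i-1})+3\Lambda Ls .
$$
As $I(U;x_0)\leq2\log n$, it follows from~\eqref{eq:par2} that $I(U;x_L)\leq s+3\Lambda Ls/\gamma\leq k^2\Lambda s$.
\end{proof}

The second lemma shows that, from then on, each window is nearly independent of the start and of the earlier windows.

\begin{lemma}\label{lem:mix}
Let $L\leq a<b\leq k-L$.
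Let $W$ be independent of the walk after $x_a$ given $x_a$, and suppose that $I(W;x_a)\leq k^2\Lambda s$.
Put $W_i=(W,T_{a+1},\dots,T_i)$ for $a\leq i\leq b$. Then
$$
\sum_{i=a+1}^bI(W_{i-1};T_i)\leq\eta s ,
$$
and if $b\geq a+L$ then $I(W_b;x_b)\leq3s/\gamma$.
\end{lemma}

\begin{proof}
Put $u_i=I(W_i;x_i)$ and $e_i=I(W_{i-1};T_i)$.
By (P2), $W_{i-1}$ is independent of round $i$ given $x_{i-1}$.
The row $r_i$ determines $T_i$, so (P3) gives
$$
u_i\leq H(T_i)+I(W_{i-1};r_i,x_i)\leq s+I(W_{i-1};r_i)+O(1).
$$
Hence by Lemma~\ref{lem:potential}(b),
\begin{equation}\label{eq:rec}
u_i+\alpha\Lambda e_i\leq(1-\gamma)u_{i-1}+2s .
\end{equation}
It follows that $u_i\leq k^2\Lambda s$ for all $i$, and that $u_{a+j}\leq(1-\gamma)^jk^2\Lambda s+2s/\gamma$.
Since $(1-\gamma)^L\leq k^{-100J}$ and $\Lambda\leq k^{3J}$, this proves the second assertion.

By Lemma~\ref{lem:potential}(c) and~\eqref{eq:par}, the terms $e_i$ with $i\leq a+h$ add up to at most $3hs/(\alpha J)\leq\eta s/2$.
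If there are further terms, then summing~\eqref{eq:rec} shows that they add up to at most
$$
\frac{u_{a+h}+2ks}{\alpha\Lambda}\leq\left(k^{-98}+\frac{4k}{K}\right)\frac{s}{\alpha}\leq\frac{\eta s}{2}. \qedhere
$$
\end{proof}

These two lemmas do not yet rule out a conservation law, in which the two ends of the walk together determine a quantity such as $\sum_iT_i$.
To exclude this, we show that independent copies of the past carry noticeably more information about the future than a single copy does.
The use of conditionally independent copies is borrowed from the theory of information inequalities~\cite{zy}.
Let $N=\lceil6\Lambda/\gamma\rceil$.

\begin{lemma}\label{lem:copy}
Let $(c,r)$ have an extremal law.
Suppose that $I(W;c\mid r)=O(1)$ and that $Y$ is independent of $W$ given $c$.
Let $W^*$ consist of $N$ fresh independent samples from the law of $W$ given $c$. Then
$$
I(W;Y)\leq(1-\gamma/2)\,I(W^*;Y)+O(1).
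$$
\end{lemma}

\begin{proof}
Generate $W^*=(W^1,\dots,W^N)$ by drawing independent pairs $(r^j,W^j)$ from the law of $(r,W)$ given $c$.
Then draw $U$, with fresh randomness, from the law of $Y$ given $W^*$.
Thus $(W^*,U)$ has the law of $(W^*,Y)$, and $(W^1,U)$ has the law of $(W,Y)$.
Put $u=I(U;W^*)=I(W^*;Y)$ and $e=I(U;r^1,W^1\mid c)$.
Since $U$ depends on the other variables only through $W^*$, symmetry and~\eqref{eq:indep} give
$$
u=I(U;c,r^1,W^1,\dots,r^N,W^N)\geq I(U;c)+Ne .
$$
By Lemma~\ref{lem:potential}(b), $I(U;r^1)\leq(1-\gamma)u+2\Lambda e+O(1)$. Also,
$$
I(U;W^1\mid r^1)\leq I(c;W^1\mid r^1)+I(U;W^1\mid r^1,c)\leq O(1)+e .
$$
Adding these two bounds and using $e\leq u/N$, we obtain
$$
I(W;Y)=I(U;W^1)\leq(1-\gamma)u+3\Lambda u/N+O(1)\leq(1-\gamma/2)u+O(1). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
The second assertion follows from~\eqref{eq:par2} and Lemma~\ref{lem:first}, applied to the walk and to its reverse.

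For $2\leq j\leq h+2$ put $Y_j=(T_{jL+1},\dots,T_k,x_k)$, and note that $jL\leq k-L$ by~\eqref{eq:par}.
Define $V_2,\dots,V_{h+2}$ by
$$
V_2=(x_0,T_1,\dots,T_{2L}),\qquad V_{j+1}=(V_j^*,T_{jL+1},\dots,T_{(j+1)L}),
$$
where $V_j^*$ consists of $N$ fresh independent samples from the law of $V_j$ given $x_{jL}$.
We claim that $I(V_j;x_{jL})\leq3s/\gamma$ for all $j$.
For $j=2$ this follows from Lemmas~\ref{lem:first} and~\ref{lem:mix}.
If it holds for $j$, then $I(V_j^*;x_{jL})\leq3Ns/\gamma\leq k^2\Lambda s$ by~\eqref{eq:indep}.
So Lemma~\ref{lem:mix} applies with $W=V_j^*$ and gives the claim for $j+1$.
Together with the chain rule, the same application gives
$$
I(V_j^*;Y_j)\leq I(V_j^*;T_{jL+1},\dots,T_{(j+1)L})+I(V_{j+1};Y_{j+1})\leq\eta s+I(V_{j+1};Y_{j+1}).
$$

The variable $V_j$ is a function of the walk up to $r'_{jL}$ and of independent randomness.
So by (P1)--(P3), Lemma~\ref{lem:copy} applies with $(c,r,W,Y)=(x_{jL},r'_{jL},V_j,Y_j)$. It yields
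$$
I(V_j;Y_j)\leq(1-\gamma/2)\,I(V_{j+1};Y_{j+1})+\eta s+O(1).
$$
By data processing, $I(V_{h+2};Y_{h+2})\leq I(V_{h+2};x_{(h+2)L})\leq3s/\gamma$.
Iterating $h$ times and using~\eqref{eq:par}, we get
$$
I(V_2;Y_2)\leq 3k^{-100}s/\gamma+2\eta s/\gamma+O(1)\leq3\eta s/\gamma .
$$

Under $Q$ the variables $V_2$ and $Y_2$ are independent. Writing subscripts for marginals, we therefore have
$$
\KL(P\|Q)=I(V_2;Y_2)+\KL(P_{V_2}\|Q_{V_2})+\KL(P_{Y_2}\|Q_{Y_2}).
$$
The vector $(x_0,T_1,\dots,T_L)$ has the same law under $P$ and $Q$, and so does each single $T_i$.
Hence the middle term equals $\sum_{i=L+1}^{2L}I(x_0,T_1,\dots,T_{i-1};T_i)$, which is at most $\eta s$ by Lemmas~\ref{lem:first} and~\ref{lem:mix}.
The same lemmas, applied to the reversed walk with $a=L$ and $b=k-2L$, bound the last term by $\eta s$.
Thus $\KL(P\|Q)\leq5\eta s/\gamma=\gamma s/200\leq\alpha s/10$.
\end{proof}

\subsection{The lower bound}

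The construction is an integer version of Wenger's graphs~\cite{wenger}.
For $k=1$ it is a point-line incidence graph, as used for matrices in~\cite{pt}.

Let $d=2k-1$, let $q$ be a positive integer, and put $u(w)=(1,w,\dots,w^d)$.
A \emph{point} is a vector $(p_0,\dots,p_d)$ of integers with $0\leq p_j<2q^{j+1}$.
A \emph{line} is a pair $(w,b)$, where $w\in\{1,\dots,q\}$ and $b$ is a vector of integers with $b_0=0$ and $0\leq b_j<q^{j+1}$ for $1\leq j\leq d$.
Join the line $(w,b)$ to the points $b+a\,u(w)$ for $a=0,\dots,q-1$.
Order the edges first by $w$, then by $b$ in any fixed way, and then by $a$.
Since $(d+1)(d+2)/2=2k^2+k$, this graph has $\Theta(q^{2k^2+k})$ vertices and $q^{2k^2+k+1}$ edges.
So it suffices to show that it contains no balanced bad cycle with $k$ rounds.

Suppose that it contains one.
The edges at a line are consecutive in the order.
The two edges at the common first vertex of the paths are not consecutive in the cycle, so this vertex is a point.
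Hence each segment consists of \emph{steps}, each of which goes from a point $p$ through a line to a point $p+a\,u(w)$ with $a>0$.
Give such a step the weight $a$ if it lies on the first path and $-a$ if it lies on the second.
Let $\beta_w$ be the total weight of the steps with parameter $w$.
The two paths have the same ends, so
\begin{equation}\label{eq:moments}
\sum_w\beta_w\,u(w)=0 .
\end{equation}

When the steps are listed in the edge order, $w$ is nondecreasing and the weights change sign at most $2k-1=d$ times.
So the nonzero numbers $\beta_w$ change sign at most $d$ times.
They are not all zero.
Indeed, a point lies on at most one line with a given $w$.
So $w$ strictly increases along each path and the two first steps have different parameters, which means that the smallest parameter occurs in just one step.
Therefore some polynomial $\varphi$ of degree at most $d$ has the sign of $\beta_w$ at every $w$ with $\beta_w\neq0$, and then $\sum_w\beta_w\varphi(w)>0$.
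This contradicts~\eqref{eq:moments} and completes the proof of Theorem~\ref{thm:main}.

\subsection{Girth and maximum degree}

\begin{proof}[Proof of Theorem~\ref{thm:girth}]
Let $G$ have maximum degree $\Delta$ and girth $g\geq9\Delta/\ln\Delta$, and give its edges independent uniform labels from $[0,1]$.
A cycle $C$ of length $j$ is bad exactly when its labels have a single local minimum, which happens with probability $2^{j-2}/(j-1)!$.
Put $\xi_C=4^{j-1}/(j-1)!$.
Two vertices are joined by at most one path of length $\lfloor(g-1)/2\rfloor$, so each edge $e$ lies on at most $\Delta^{j-g/2}$ cycles of length $j$.
Hence
$$
\sum_{C\ni e}\xi_C\leq\Delta^{1-g/2}\exp(4\Delta)\leq1/2 .
$$
It follows that $\xi_C\prod_{C'}(1-\xi_{C'})\geq2^{-j}\xi_C=\Pr(C\text{ is bad})$, where the product is over the cycles sharing an edge with $C$.
This is the hypothesis of the general Lov\'asz Local Lemma~\cite{as}, so with positive probability no cycle is bad.

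For the second statement, let $g$ be the largest integer smaller than $\Delta/\log\Delta$.
By a theorem of Erd\H{o}s and Sachs~\cite{sachs}, there is a $\Delta$-regular graph of girth at least $g$ on $n\leq\Delta^g$ vertices.
It has $n\Delta/2>n\log(n)/2$ edges, so it is not good by~\cite{mmp}.
\end{proof}

\section{Concluding Remarks}

We showed that the Tur\'an exponent of a balanced bad cycle with $k$ rounds is $1+k^{-\Theta(1)}$, independently of its length.
We have not determined the correct power of $k$, and we made no attempt to optimize the value $1/7$.
When all segments have two edges, the cycle has length $4k$, and one may ask whether the Bondy--Simonovits bound $O(n^{1+1/(2k)})$ holds for it.
This is true for $k=1$ by~\cite{jjmt}.

Our proof uses the assumption that corresponding segments have equal lengths, since all paths are drawn from the same random walk.
It would be interesting to know whether this assumption can be dropped.
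Finally, Theorem~\ref{thm:girth} leaves the leading constant open, and it does not address the question from~\cite{gn} of whether all planar graphs of girth $5$ are good.

\end{document}
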